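\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Products of two FC-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a well-known theorem of It\^o, a group that is the product of two abelian subgroups is metabelian. We study products $G=AB$ in which the factors are only assumed to have finite conjugacy classes. We prove that the derived subgroup of $[A,B]$ is locally abelian-by-finite, so that $G$ is elementary amenable, and that every chief factor of $G$ is abelian or a direct product of finite simple groups. In particular, $G$ has no non-abelian free subgroup and is not an infinite simple group. If the factors are locally nilpotent, then $G$ is hyperabelian. No periodicity, solubility or residual finiteness is assumed.
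\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Let $G=AB$ be the product of two subgroups. It\^o \cite{Ito} proved in 1955 that $G$ is metabelian if $A$ and $B$ are abelian. For finite groups, the theorem of Wielandt \cite{Wie} and Kegel \cite{Keg} says that $G$ is soluble if $A$ and $B$ are nilpotent. A basic problem in the theory of infinite factorized groups is to determine what remains of It\^o's theorem when commutativity is relaxed. We refer to the monograph \cite{AFG} and the introduction of \cite{AS} for its history.

There is little room. The simple group $\mathrm{PSL}_2(\R)$ is the product of an abelian and a metabelian subgroup. Examples of Suchkov show that a product of two locally finite groups may contain a non-abelian free group, see \cite[Chapter 3]{AFG}. It was shown very recently that finite products of an abelian group and a group of nilpotency class two have unbounded derived length \cite{Ex}. On the positive side, N.~S.~Chernikov proved that a product of two centre-by-finite groups is soluble-by-finite \cite[Theorem 2.2.5]{AFG}, and Zaitsev \cite{Zai} studied extensions of It\^o's theorem in which one factor remains abelian.

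The natural common generalization of finite, abelian and centre-by-finite groups is the class of \emph{FC-groups}, the groups whose conjugacy classes are all finite. To our knowledge, it has been open whether a product of two FC-groups can contain a non-abelian free group, or be an infinite simple group. We answer both questions by describing the structure of such products.

Recall that $[A,B]$ is normal in $G=AB$. If $A$ and $B$ are FC-groups, then $G/[A,B]$ is generated by two commuting FC-subgroups, and so is an FC-group. If $A$ and $B$ are abelian, It\^o's theorem says that $[A,B]'=1$. Our main result is the following substitute.

\begin{theorem}\label{th:A}
Let $G=AB$ be the product of two FC-groups, and let $Z$ be the normal closure in $G$ of a finite subset of $[A,B]'$. Then $Z$ has a subgroup $Z_0$, normal in $G$, such that
\begin{enumerate}
\item[(a)] every element of $Z_0$ has finitely many conjugates under $Z$,
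\item[(b)] $Z/Z_0$ embeds in a Cartesian power of a finite group.
\end{enumerate}
Consequently $[A,B]'$ is locally abelian-by-finite, and $G$ is elementary amenable.
\end{theorem}

The second result describes the bottom of the lattice of normal subgroups. Direct products are understood to be restricted.

\begin{theorem}\label{th:B}
Let $G$ be the product of two FC-groups. Every non-trivial normal subgroup of $G$ contains a non-trivial normal subgroup of $G$ which is either abelian or a direct product of finite non-abelian simple groups. In particular, if $G$ is simple then it is finite.
\end{theorem}

The hypothesis passes to quotients. Hence $G$ has an ascending normal series with factors of these two kinds, and every chief factor is of one of these kinds. From this we obtain a Kegel--Wielandt theorem for FC-groups. Recall that a group is \emph{hyperabelian} if it has an ascending normal series with abelian factors.

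\begin{theorem}\label{th:C}
A product of two locally nilpotent FC-groups is hyperabelian.
\end{theorem}

One cannot replace `hyperabelian' by `soluble' here, see Example \ref{ex:insoluble}.

The proofs do not use commutator identities. A factorization $G=AB$ gives an action of $B$ on the coset space $G/B$, which is parametrized by $A$. Following the terminology for matched pairs of groups, we call it the dressing action. Every conjugate of $B$ has such an action, and in general these actions are unrelated. Our main observation is that for FC-groups they fit together, once $A$ is replaced by a \emph{generic conjugate} in an ultrapower of $G$. This yields an action of the entire normal closure of $B$, in which each conjugacy class moves each point to only finitely many places. Commutators have finite cycles in any action with this property. Theorem \ref{th:A} follows by using this fact twice, first for the dressing action and then for the conjugation action of $G$ on a suitable normal subgroup.

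Section \ref{sec:prel} collects the facts we need about FC-groups, ultrafilters and bounded actions. In Section \ref{sec:dress} we construct the dressing action and estimate its orbits. Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, and Section \ref{sec:ex} discusses examples. An auxiliary result on subgroups of powers of a finite group is proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We write $g^h=h^{-1}gh$, and $S^T=\{s^t\mid s\in S,\ t\in T\}$ for subsets $S,T$. Thus $g^G$ is a conjugacy class and $\la S^G\ra$ is a normal closure. A subset is \emph{normal} if it is a union of conjugacy classes, and \emph{symmetric} if it is closed under inversion. The set of products of $n$ elements of $\Sigma$ is denoted by $\Sigma^{(n)}$.

\subsection{FC-groups}
We use the following classical results of Baer, Dietzmann and B.~H.~Neumann, see \cite{Neu} and \cite[\S 14.5]{Rob}. Let $W$ be an FC-group.
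\begin{enumerate}
\item[f1)] The derived subgroup of $W$, and the quotient of $W$ by its centre, are periodic.
\item[f2)] If $W$ is finitely generated, then its centre has finite index.
\item[f3)] If $W$ is periodic, then every finite subset lies in a finite normal subgroup.
\end{enumerate}

\begin{lemma}\label{lem:socle}
A non-trivial FC-group $W$ has a non-trivial characteristic subgroup which is either abelian or a direct product of finite non-abelian simple groups.
\end{lemma}
\begin{proof}
We may assume that the centre is trivial. By f1) and f3), $W$ then has finite minimal normal subgroups. If some of them are abelian, take the subgroup generated by the abelian ones. Otherwise take the subgroup generated by all of them.
\end{proof}

\subsection{Ultrafilters}
Let $G$ be a group and $\U$ an ultrafilter on the set $G$. The ultrapower $G^\U$ is the group of all maps $G\to G$, modulo equality on a member of $\U$. We identify $G$ with the subgroup of constant maps, and denote by
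\[ \theta\in G^\U \]
the class of the identity map. Thus $g^\theta$ is represented by $h\mapsto g^h$. A map represents an element of $G$ if and only if it is constant on a member of $\U$. We will use compactness in the following form.
\begin{enumerate}
\item[u)] If every ultrafilter on $G$ contains a member of a family $\mathcal E$ of subsets of $G$, then finitely many members of $\mathcal E$ cover $G$.
\end{enumerate}
Indeed, otherwise the complements of the members of $\mathcal E$ would lie in a common ultrafilter. In particular, a map $G\to G$ represents an element of $G$ for every $\U$ if and only if it has finite image.

\subsection{Bounded actions}
\begin{definition}
An action of a group $\Gamma$ on a set $\Omega$ is \emph{bounded} if $g^\Gamma\cdot\omega$ is finite for all $g\in\Gamma$ and $\omega\in\Omega$. An element $g$ \emph{has finite cycles} if all orbits of $\la g\ra$ on $\Omega$ are finite.
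\end{definition}

The next two lemmas are the counterparts of f3) and f1) for permutation groups. Results of this kind go back to Ushakov \cite{Ush} for topological groups and to Trofimov \cite{Tro} for automorphisms of graphs. We include proofs, since we will need the explicit form of the first one.

\begin{lemma}\label{lem:sort}
Let $\Gamma$ act on $\Omega$, let $\Sigma\subseteq\Gamma$ be a symmetric normal subset, and let $\omega\in\Omega$. Suppose that $\Sigma\omega=\{s_1\omega,\dots,s_d\omega\}$ with $s_i\in\Sigma$. Then
\[ \la\Sigma\ra\omega=\{s_1^{n_1}\cdots s_d^{n_d}\omega\mid n_i\ge 0\}. \]
If all elements of $\Sigma$ have finite cycles, this orbit is finite.
\end{lemma}
\begin{proof}
For $s\in \Sigma$ and $w\in\Gamma$ we have $sw\omega=ws^w\omega=ws_i\omega$ for some $i$. By induction, every point of $\Sigma^{(n)}\omega$ has the form $s_{i_1}\cdots s_{i_n}\omega$. Among all such expressions for a given point, choose one with $(i_1,\dots,i_n)$ lexicographically least. Suppose that it reads $w_1s_is_jw_2\omega$ with $i>j$, where $w_2$ has length $l$. The same point equals
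\[ w_1s_j\,(s_i^{s_j}w_2\omega), \]
and the bracket lies in $\Sigma^{(l+1)}\omega$. Writing the bracket in terms of $s_1,\dots,s_d$ gives a smaller expression, which is a contradiction. Thus $i_1\le\dots\le i_n$. The last claim follows by applying $\la s_d\ra,\dots,\la s_1\ra$ to $\omega$ in turn.
\end{proof}

\begin{lemma}\label{lem:comm}
If the action of $\Gamma$ on $\Omega$ is bounded, then all elements of $\Gamma'$ have finite cycles.
\end{lemma}
\begin{proof}
We may assume that the action is transitive. The stabilizer $H$ of any point $\omega$ has finite orbits, because $Hg\omega=g^H\omega$. Hence every element with a fixed point has finite cycles. Let $P$ be the normal subgroup generated by the elements with a fixed point. Each element of $P$ lies in $\la\Sigma\ra$ for a symmetric set $\Sigma$ consisting of finitely many conjugacy classes of such elements. By Lemma \ref{lem:sort}, the elements of $P$ have finite cycles.

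Since $P$ contains the stabilizers, $\Gamma/P$ acts simply transitively on the set of $P$-orbits. This action is bounded, so $\Gamma/P$ is an FC-group. By f1), every element of $\Gamma'$ has a positive power in $P$.
\end{proof}

\section{The dressing action}\label{sec:dress}

In Sections \ref{sec:dress}--\ref{sec:C}, $G=AB=BA$ is the product of two FC-subgroups.

\subsection{Exchanging conjugates}
In any factorized group, each pair $(A^h,B^k)$ is conjugate to $(A,B)$. For FC-groups, this familiar fact has a uniform version for finite subsets.

\begin{lemma}\label{lem:exchange}
For any finite sets $S\subseteq A$ and $T\subseteq B$, there are finite sets $S_1\subseteq A$ and $T_1\subseteq B$ such that
\[ T^kS^h\subseteq S_1^hT_1^k\qquad\text{for all } h,k\in G. \]
\end{lemma}
\begin{proof}
Enlarging $S$ and $T$, we may assume that they are normal subsets of $A$ and $B$, respectively. Since $G=AB$, there are finite normal subsets $S_1$ of $A$ and $T_1$ of $B$ with $TS\subseteq S_1T_1$. Given $h,k$, write $hk^{-1}=ab$ with $a\in A$, $b\in B$, and put $g=a^{-1}h=bk$. Then
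\[ S^h=S^g,\qquad S_1^h=S_1^g,\qquad T^k=T^g,\qquad T_1^k=T_1^g. \]
Now conjugate the inclusion $TS\subseteq S_1T_1$ by $g$.
\end{proof}

\subsection{Construction of the action}
Let $N=\la B^G\ra$ be the normal closure of $B$. For an ultrafilter $\U$ on $G$, consider the following set of left cosets of $G$ in its ultrapower:
\[ \Omega_\U=\{a^\theta G\mid a\in A\}\subseteq G^\U/G. \]
For $S\subseteq A$ we put $\Omega_\U(S)=\{a^\theta G\mid a\in S\}$. This set has at most $|S|$ elements.

\begin{proposition}\label{prop:dress}
Left multiplication defines a bounded action of $N$ on $\Omega_\U$. More precisely, let $\Sigma\subseteq N$ be a finite union of conjugacy classes of $G$, and let $S\subseteq A$ be finite. Then there is a finite set $\hat S\subseteq A$, independent of $\U$, such that
\[ \Sigma\cdot\Omega_\U(S)\subseteq\Omega_\U(\hat S). \]
\end{proposition}
\begin{proof}
Let $T\subseteq B$ be finite, and choose $S_1,T_1$ as in Lemma \ref{lem:exchange}. Fix $b\in T$, $a\in S$ and $k\in G$. For each $h\in G$ there is a pair $(a_1,b_1)\in S_1\times T_1$ with $b^ka^h=a_1^hb_1^k$. As there are only finitely many pairs, one of them works for all $h$ in a member of $\U$. Hence
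\[ b^ka^\theta=a_1^\theta b_1^k\quad\text{in } G^\U,\qquad\text{and so}\qquad b^k\cdot a^\theta G=a_1^\theta G. \]
This shows that $T^G\cdot\Omega_\U(S)\subseteq\Omega_\U(S_1)$. In particular $N$ preserves $\Omega_\U$.

For suitable $n$ and a suitable finite set $T$ containing $1$, we have $\Sigma\subseteq (T^G)^{(n)}$. Applying the previous step $n$ times gives $\hat S$.
\end{proof}

\subsection{Stabilizers}
For a normal subgroup $Z$ of $G$ and an element $g\in G$, define
\[ Z(g,\U)=\{z\in Z\mid z^{g^\theta}\in G\}. \]
This is the stabilizer of the coset $g^\theta G$ in $Z$. It consists of those $z$ for which $h\mapsto z^{g^h}$ is constant on a member of $\U$. By u),
\begin{equation}\label{eq:finite}
\bigcap_\U Z(g,\U)=\{z\in Z\mid z^{(g^G)}\text{ is finite}\}.
\end{equation}
Since $g^G$ is a normal subset, the right hand side is a normal subgroup of $G$.

\begin{proposition}\label{prop:indexA}
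Let $Z$ be the normal closure in $G$ of a finite subset of $N'$. For each $a\in A$ there is an integer $m$ such that $|Z:Z(a,\U)|\le m$ for all $\U$.
\end{proposition}
\begin{proof}
Write $Z=\la\Sigma\ra$, where $\Sigma\subseteq N'$ is a symmetric finite union of conjugacy classes of $G$. We must bound the size of the $Z$-orbit of $a^\theta G$. By Proposition \ref{prop:dress} and Lemma \ref{lem:comm}, the elements of $\Sigma$ have finite cycles on each $\Omega_\U$. We first make this uniform.

Fix $c\in A$ and $s\in\Sigma$. For each $\U$ there are an integer $n_\U\ge1$ and a member of $\U$ on which the map $h\mapsto (s^{n_\U})^{c^h}$ is constant. By u), finitely many of these members cover $G$. If $n$ is the product of the corresponding integers, then $s^n$ has finitely many conjugates by elements of $c^G$. By \eqref{eq:finite} and the remark following it, every $G$-conjugate of $s^n$ fixes $c^\theta G$, for every $\U$. As $\Sigma$ consists of finitely many classes, we obtain:
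\begin{quote}
for each finite $S\subseteq A$ there is $n\ge 1$ such that $s^n$ fixes $\Omega_\U(S)$ pointwise, for all $s\in\Sigma$ and all $\U$.
\end{quote}
Applying Proposition \ref{prop:dress} $n-1$ times, we find a finite set $S^+\supseteq S$ in $A$ with
\begin{equation}\label{eq:plus}
\la s\ra\cdot\Omega_\U(S)\subseteq\Omega_\U(S^+)\qquad\text{for all } s\in\Sigma\text{ and all }\U.
\end{equation}

Again by Proposition \ref{prop:dress}, there is an integer $d$ such that $\Sigma\cdot a^\theta G$ has at most $d$ elements, for all $\U$. By Lemma \ref{lem:sort}, the $Z$-orbit of $a^\theta G$ is obtained from this point by applying at most $d$ cyclic groups $\la s\ra$, $s\in\Sigma$, one after the other. Put $S_0=\{a\}$ and $S_{j+1}=S_j^+$. By \eqref{eq:plus} the orbit lies in $\Omega_\U(S_d)$, so we may take $m=|S_d|$.
\end{proof}

\begin{corollary}\label{cor:index}
Let $Z$ be the normal closure in $G$ of a finite subset of $[A,B]'$. For each $g\in G$ there is an integer $m$ such that $|Z:Z(g,\U)|\le m$ for all $\U$.
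\end{corollary}
\begin{proof}
The subgroup $[A,B]$ lies in both $\la A^G\ra$ and $\la B^G\ra$. Hence Proposition \ref{prop:indexA} applies as stated, and also with $A$ and $B$ interchanged. Write $g=ab$, and let $m_a,m_b$ be the resulting bounds for $a$ and $b$.

If $z\in Z(a,\U)$, then $z^{a^\theta}$ is a $G$-conjugate of $z$, and so lies in $Z$. Thus $z\mapsto z^{a^\theta}$ is a homomorphism $Z(a,\U)\to Z$. The preimage of $Z(b,\U)$ has index at most $m_am_b$ in $Z$. It is contained in $Z(g,\U)$, because $g^\theta=a^\theta b^\theta$.
\end{proof}

\section{The derived subgroup of $[A,B]$}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{th:A}]
Write $Z=\la\Sigma\ra$, where $\Sigma$ is a symmetric finite union of conjugacy classes of $G$. Since $\Sigma\subseteq G'$, there is a symmetric finite union of conjugacy classes
\[ \Xi=g_1^G\cup\dots\cup g_r^G \]
such that $\Sigma\subseteq\la\Xi\ra'$. Define
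\[ Z_0=\{z\in Z\mid z^\Xi\text{ is finite}\}. \]
By \eqref{eq:finite}, $Z_0$ is normal in $G$ and equals the intersection of the subgroups $Z(g_i,\U)$ over all $i$ and $\U$. By Corollary \ref{cor:index}, these subgroups have index at most $m$ in $Z$, for a fixed $m$. The actions of $Z$ on their cosets embed $Z/Z_0$ in a Cartesian power of $\Sym(m)$. This proves (b).

Now let $\la\Xi\ra$ act on the set $Z_0$ by conjugation. For $z\in Z_0$ the set $z^\Xi$ is a finite subset of $Z_0$. By induction, $z^{\Xi^{(n)}}$ is finite for all $n$. Each conjugacy class of $G$ contained in $\la\Xi\ra$ lies in some $\Xi^{(n)}$. Hence the action is bounded, and $z^\Sigma$ is finite for all $z\in Z_0$. By Lemma \ref{lem:comm}, the elements of $\Sigma$ have finite cycles on $Z_0$. By Lemma \ref{lem:sort}, the group $Z=\la\Sigma\ra$ has finite orbits on $Z_0$. This proves (a).

Let $H$ be a finitely generated subgroup of $[A,B]'$, and let $Z$ be its normal closure. A Cartesian power of a finite group is locally finite, so $H\cap Z_0$ has finite index in $H$. It is therefore a finitely generated FC-group, and $H$ is abelian-by-finite by f2).

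Finally, consider the normal series
\begin{equation}\label{eq:series}
1\subseteq [A,B]'\subseteq [A,B]\subseteq G.
\end{equation}
The middle factor is abelian and the top factor is an FC-group. Thus all three factors are locally abelian-by-finite, and $G$ is elementary amenable.
\end{proof}

Combining this with Chou's results on elementary amenable groups \cite{Chou}, we obtain the following.

\begin{corollary}
A product of two FC-groups contains no non-abelian free subgroup. Each of its finitely generated subgroups is nilpotent-by-finite or has exponential growth.
\end{corollary}

\section{Normal subgroups}\label{sec:B}

To prove Theorem \ref{th:B}, we have to deal with the possibility that $Z_0$ is trivial. This is done with the help of the following consequence of Corollary \ref{cor:index}.

\begin{lemma}\label{lem:cover}
Let $Z$ be the normal closure in $G$ of a finite subset of $[A,B]'$. Then $Z$ has the following property.
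\begin{enumerate}
\item[$(*)$] For each $g\in Z$ there is an integer $m$ such that, for every finite subgroup $E\subseteq Z$, the class $g^Z$ is covered by finitely many cosets $C_Z(E_j)g_j$, where each $E_j$ is a subgroup of index at most $m$ in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ from Corollary \ref{cor:index}. For each $\U$, the finite group $E_\U=E\cap Z(g,\U)$ has index at most $m$ in $E$. There is a member of $\U$ on which the maps $h\mapsto z^{g^h}$, $z\in E_\U$, are all constant. If $h,h'\in Z$ belong to this member, then $g^h(g^{h'})^{-1}\in C_Z(E_\U)$. Now apply u).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $W\neq1$ be normal in $G$. By Lemma \ref{lem:socle}, it suffices to find a non-trivial FC-subgroup of $W$ which is normal in $G$.

Suppose that $W\cap[A,B]'=1$. Then $W\cap[A,B]$ is abelian. If it is non-trivial we are done. Otherwise $W$ embeds in the FC-group $G/[A,B]$.

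Suppose that $W\cap[A,B]'\ne1$, and let $Z$ be the normal closure of one of its non-trivial elements. If the subgroup $Z_0$ of Theorem \ref{th:A} is non-trivial, it has the required properties. If $Z_0=1$, then $Z$ embeds in a Cartesian power of a finite group, and it satisfies $(*)$. By Proposition \ref{prop:app} in the Appendix, $Z$ has a non-trivial characteristic FC-subgroup.
\end{proof}

\section{Locally nilpotent factors}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{th:C}]
Suppose that $A$ and $B$ are locally nilpotent. This hypothesis passes to quotients of $G$. By Theorem \ref{th:B}, it therefore suffices to show that $G$ has no normal subgroup
\[ Z=\prod_{i\in I}S_i,\qquad I\neq\emptyset, \]
which is a direct product of finite non-abelian simple groups. Suppose that it does. Conjugation by $G$ permutes the factors, which gives an action on $I$. For $z\in Z$, let $\supp(z)$ be the finite set of indices where $z$ is non-trivial.

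The fibre product
\[ D=\{(a,b)\in A\times B\mid ab^{-1}\in Z\} \]
is a locally nilpotent FC-group. It acts on the set $Z$ by
\begin{equation}\label{eq:affine}
(a,b)\cdot z=azb^{-1}=(aza^{-1})(ab^{-1}).
\end{equation}
The action is transitive since $Z\subseteq AB$, and it preserves the metric $\dist(z,z')=|\supp(z'z^{-1})|$. If $z=e\cdot1$ with $e\in D$, then
\[ \dist(z,d\cdot z)=\dist(1,d^e\cdot1)\qquad\text{for all } d\in D. \]
As $D$ is an FC-group, each $d\in D$ moves the points of $Z$ by a bounded distance.

Let $d=(a,b)\in D$. We claim that $a$ moves only finitely many indices. Otherwise there are arbitrarily large finite sets $J\subseteq I$ which are disjoint from $aJ$ and from $\supp(ab^{-1})$. If $\supp(z)=J$, then $d\cdot z$ is trivial on $J$, so that $\dist(z,d\cdot z)\ge|J|$. This is a contradiction.

Let $A_1$ be the projection of $D$ to $A$. If an index $i$ is moved by $a\in A_1$, then every index in the orbit $A_1i$ is moved by one of the finitely many conjugates of $a$. Hence $A_1$ has finite orbits on $I$.

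Choose an orbit $J$. The action \eqref{eq:affine} descends to the finite quotient $\bar Z=\prod_{i\in J}S_i$ of $Z$. Let $L\subseteq\Aut(\bar Z)$ be the image of $A_1$, and let $X\cong\bar Z\rtimes L$ be the permutation group on $\bar Z$ generated by $L$ and the right translations. By \eqref{eq:affine}, the image $\bar D$ of $D$ is a transitive subgroup of $X$. The stabilizer of $1$ in $X$ is $L$. So $X=\bar DL$ is a finite product of two nilpotent groups, and it is soluble by the Kegel--Wielandt theorem \cite{Keg,Wie}. This is impossible, since $X$ contains a copy of $\bar Z$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $S$ be a finite non-abelian simple group. The restricted wreath product $S\wr\Z$ is the product of its base group, which is an FC-group, and an infinite cyclic group. It is finitely generated but not soluble-by-finite. Hence Chernikov's theorem on centre-by-finite factors does not extend verbatim to FC-groups, even locally. The base group is a minimal normal subgroup, so infinite direct products do occur in Theorem \ref{th:B}.
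\end{example}

\begin{example}\label{ex:insoluble}
In \cite{Ex}, finite soluble groups $G_n=A_nB_n$ of unbounded derived length are constructed, with $A_n$ abelian and $B_n$ nilpotent of class two. Their direct product is the product of an abelian group and a nilpotent FC-group of class two, and it is not soluble. Thus the conclusion of Theorem \ref{th:C} cannot be strengthened to solubility.
\end{example}

\begin{example}
In the Iwasawa decomposition $\mathrm{PSL}_2(\R)=AB$, the factor $A$ is abelian and the factor $B$ is metabelian. This group is simple and has non-abelian free subgroups. Hence Theorems \ref{th:A} and \ref{th:B} fail if only one factor is required to be an FC-group and the other is soluble.
\end{example}

\begin{remark}
We do not claim that the series \eqref{eq:series} is the shortest possible. It\^o's theorem suggests that $[A,B]$ itself may be locally abelian-by-finite, and we have not been able to decide this. Our argument also does not cover factors which merely have FC-subgroups of finite index, since Lemma \ref{lem:exchange} uses the finiteness of all conjugacy classes.
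\end{remark}

\appendix
\section{Subgroups of powers of a finite group}

\begin{proposition}\label{prop:app}
Let $Z\ne1$ be a subgroup of a Cartesian power of a finite group, and suppose that $Z$ has property $(*)$ of Lemma \ref{lem:cover}. Then $Z$ has a non-trivial characteristic FC-subgroup.
\end{proposition}

We will use the standard fact that if $M_1,\dots,M_k$ are distinct normal subgroups of a group $Y$ with non-abelian simple quotients, then $Y\to\prod_i Y/M_i$ is onto. Moreover, a normal subgroup of $Y$ which is contained in none of the $M_i$ also maps onto this product.

\begin{proof}
The group $Z$ is locally finite, and for some $q$ its normal subgroups of index at most $q$ intersect trivially.

\emph{Step 1. Passing to a residually simple subgroup.}
For $j\ge0$, let $Y_j$ be the intersection of the preimages in $Z$ of the $j$-th terms of the socle series of all quotients of $Z$ of order at most $q$. These are characteristic subgroups, with $Y_0=1$ and $Y_q=Z$. Let $Y$ be the first non-trivial one. It is a subdirect product of normal subgroups of socles of groups of order at most $q$. Hence it is a subdirect product of simple groups of order at most $q$. If $Y$ is abelian we are done, so assume that $Y'\ne1$.

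Let $\N$ be the set of normal subgroups $M$ of $Y$ such that $Y/M$ is non-abelian simple of order at most $q$. For $y\in Y'$ put
\[ \supp(y)=\{M\in\N\mid y\notin M\}. \]
Then $Y'$ embeds in the Cartesian product of the groups $Y/M$, $M\in\N$. The elements of $Y'$ with finite support form a characteristic subgroup of $Z$. It is an FC-group, since conjugation by $Y$ preserves supports. We assume that this subgroup is trivial, and derive a contradiction.

\emph{Step 2. Choice of an element.}
Choose $1\neq g\in Y'$ such that
\[ n=\max\{|Y/M|\mid M\in\supp(g)\} \]
is as small as possible, and put $P=\la g^Y\ra$. The support of any element of $P$ is contained in $\supp(g)$.

We claim that the support of every $1\ne y\in P$ contains infinitely many subgroups of index $n$. Suppose that these subgroups form a finite set $F$. Since $\supp(y)$ is infinite, there is $M_0\in\supp(y)\setminus F$. Choose $w\in Y$ which lies in all members of $F$ and does not commute with $y$ modulo $M_0$. Then $[y,w]\neq1$ has support in $\supp(y)\setminus F$. This contradicts the minimality of $n$.

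\emph{Step 3. Commuting simple subgroups.}
Let $m$ be the integer given by $(*)$ for $g$, and choose $k$ with $60^k>m!$. By Step 2 there are distinct $M_1,\dots,M_k\in\supp(g)$ of index $n$. Since $P$ is locally finite, it has a finite subgroup $H$ which maps onto $\prod_iY/M_i$. Put $K_i=H\cap M_i$, and let $H_i$ be the intersection of all normal subgroups of $H$ of index at most $n$ other than $K_i$.

None of the subgroups in this intersection is contained in $K_i$, because $K_i$ has index $n$. So each of them maps onto the non-abelian simple group $H/K_i$. If two normal subgroups map onto $H/K_i$, then so does their commutator, and hence their intersection. Thus $H_i$ maps onto $H/K_i$.

On the other hand, the subgroups $H\cap M$ with $M\in\supp(g)$ have index at most $n$ in $H$ and intersect trivially. Therefore $H_i\cap K_i=1$. So $H_i$ is a non-abelian simple normal subgroup of $H$, of order $n$. As $H_i\subseteq K_j$ for $j\neq i$, the $H_i$ are distinct, and they generate their direct product
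\[ E=H_1\times\dots\times H_k. \]
A subgroup of index at most $m$ in $E$ has a core of index at most $m!<|E|$. This core is non-trivial, and hence contains one of the $H_i$.

\emph{Step 4. The contradiction.}
Apply $(*)$ to $E$. By Step 3, the class $g^Y$ is covered by finitely many cosets
\[ C_Z(H_{i(1)})g_1,\ \dots,\ C_Z(H_{i(r)})g_r. \]
Discarding the cosets which do not meet $g^Y$, we may take $g_j\in g^Y$. By Step 2, there are distinct subgroups $L_1,\dots,L_r\in\supp(g)$ of index $n$ such that $H_{i(j)}\not\subseteq L_j$. Being simple of order $n$, the group $H_{i(j)}$ maps onto $Y/L_j$. This quotient has trivial centre, so every element of $Y$ in the $j$-th coset is congruent to $g_j$ modulo $L_j$.

But $g$ is non-central in each $Y/L_j$, and $Y$ maps onto $\prod_jY/L_j$. Hence there is $h\in Y$ such that, for every $j$, the element $g^h$ is not congruent to $g_j$ modulo $L_j$. Then $g^h$ lies in none of the cosets, which is the desired contradiction.
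\end{proof}

\end{document}
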